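\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Rank}{rank}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short solution to the TMP on $y=q(x)$ and $yx^\ell=1$]
{A short solution to the truncated moment problem on curves $y=q(x)$ and $yx^\ell=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Zalar's solution to the truncated moment problem on
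curves $y=q(x)$, $\deg q\geq 3$. It says that a sequence of degree $2k$ has a representing measure
on such a curve exactly when its moment matrix satisfies $Y=q(X)$ and has a positive semidefinite
extension of order $k+\deg q-1$, and that $k\deg q$ atoms then suffice. The atoms come from
factoring one quadratic form in two consecutive orthogonal polynomials. The same argument
gives Zalar's theorem for the curves $yx^\ell=1$, $\ell\geq 2$. For odd degree sequences a cubic
equation takes the place of the quadratic one. It proves his bound on the number of atoms for
$\deg q\geq 4$ and lowers his bound for $yx^\ell=1$. For $\deg q=3$ we show that the odd degree
bound has to be raised by one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=\beta^{(d)}=(\beta_{i,j})_{i,j\in\ZZ_+,\,i+j\leq d}$ be a real sequence of degree $d$ and
let $K\subseteq\RR^2$ be closed. A \textbf{$K$--representing measure ($K$--rm)} for $\beta$ is a
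positive Borel measure $\mu$ on $K$ with
$$
\beta_{i,j}=\int_K x^iy^j\,d\mu\qquad (i+j\leq d).
$$
To decide whether one exists is the \textbf{truncated moment problem (TMP)} on $K$.

Write $\RR[x,y]_d$ for the polynomials of degree at most $d$. The \textbf{Riesz functional} of
$\beta$ is the linear functional on $\RR[x,y]_d$ given by $L_\beta(x^iy^j)=\beta_{i,j}$. For
$2k\leq d$, the \textbf{moment matrix} $M_k$ is the matrix of the bilinear form
$(f,g)\mapsto L_\beta(fg)$ in the monomial basis of $\RR[x,y]_k$. We call $f\in\RR[x,y]_k$ a
\textbf{column relation} of $M_k$, and say that $M_k$ satisfies $f(X,Y)=0$, if $L_\beta(fg)=0$ for all
$g\in\RR[x,y]_k$. If the multiples of column relations within $\RR[x,y]_k$ are again column
relations, then $M_k$ is \textbf{recursively generated (rg)}. An \textbf{extension} $M_m$ of $M_k$ is
the moment matrix of a sequence of degree $2m$ extending $\beta^{(2k)}$.

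Fialkow \cite[Section 6]{Fia11} deduced from the truncated Riesz--Haviland theorem \cite{CF08} that
the TMP on the curves $y=q(x)$ and $yq(x)=1$ is decided by a positive semidefinite (psd) extension
of large enough order. For $y=q(x)$ his order is $(2k+1)\deg q$. For $\deg q\geq3$, Zalar
\cite[Theorem 3.1]{Zal22} lowered it to $k+\deg q-1$ and showed that $k\deg q$ atoms suffice. He
also gave analogues for $yx^\ell=1$ and for odd degrees. Since then the case $y=x^\ell$ has been
studied through core varieties \cite{FZ25}, and extension bounds have been found for further
monomial curves \cite{NZZ26}. Bounds on the number of atoms for wider classes of curves are in
\cite{RS18,RT25,BKM26}. On $y=q(x)$ in degree $2k$, the bound of \cite{RT25} is $k\deg q+1$.

Our purpose is to give a simpler proof of \cite[Theorem 3.1]{Zal22}. The original proof, which is
the only one we know of, normalizes $q$, defines a univariate sequence by a recursion in the
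coefficients of the powers of $q$, and compares it with $\beta$ through several inductions and a
matrix congruence. It also quotes four results: a structure theorem for moment matrices
\cite[Theorem 3.14]{CF96}, one for singular Hankel matrices \cite[Theorem 2.6]{CF91}, the solution to
the truncated Hamburger problem \cite[Theorem 3.9]{CF91}, and a matrix completion lemma
\cite[Lemma 2.11]{Zal21}.

We keep two ideas of Zalar: the passage to one variable, and the observation that an atom can be
saved because $\beta$ leaves the univariate moment of degree $2k\deg q-1$ free. We carry them out
differently. First, we let the Riesz functional descend along the substitution
$f\mapsto f(t,q(t))$, so that only degrees have to be counted. Second, we obtain the atoms
directly from the factorization
\begin{equation}\label{eq:intro}
P^2+aPQ-bQ^2=(P+c_1Q)(P+c_2Q),\qquad b>0,
\end{equation}
in which $P$ and $Q$ are consecutive orthogonal polynomials. The resulting proof involves no
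matrix computations and quotes no theorem on moments. With small changes it covers the companion
results \cite[Theorems 3.2, 4.1, 4.2]{Zal22}. The first of these needs a correction for
$\deg q=3$, and the last one we sharpen.

\subsection{Reader's guide}
Section \ref{sec:prelim} proves the tools we need, the central one being Proposition
\ref{prop:even}. Section \ref{sec:graph} contains the main theorem (Theorem \ref{thm:even}) and its
odd degree version (Theorem \ref{thm:odd}). Section \ref{sec:hyp} contains their counterparts for
$yx^\ell=1$ (Theorems \ref{thm:hyp-even} and \ref{thm:hyp-odd}). Subsection \ref{sub:odd} is not
needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

Measures are positive Borel measures, and the zero measure counts as $0$--atomic. We put
$\RR[t]_r=\{0\}$ for $r<0$. A measure $\nu$ \textbf{represents} a linear functional $\Lambda$ on a space
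$V$ if $\Lambda(f)=\int f\,d\nu$ for all $f\in V$. The facts in the first two subsections are classical,
and we include their proofs.

\subsection{Square positive functionals}
Let $L$ be a linear functional on the polynomials of degree at most $2m$ in one or two variables.
It is \textbf{square positive} if $L(f^2)\geq0$ whenever $\deg f\leq m$. Such an $f$ is then
\textbf{null} if $L(f^2)=0$. By the Cauchy--Schwarz inequality, $f$ is null if and only if $L(fg)=0$
for all $g$ of degree at most $m$. In particular, the column relations of a psd moment matrix are
the null polynomials of its Riesz functional. The next lemma is a form of
\cite[Theorem 3.14]{CF96}.

\begin{lemma}\label{lem:null}
Let $L$ be square positive on the polynomials of degree at most $2m+2$, and let $f$ be null with
$\deg f\leq m$. Then $L(fg)=0$ whenever $\deg(fg)\leq 2m+1$.
\end{lemma}

\begin{proof}
If $h$ is null, $\deg h\leq m-1$ and $z$ is a variable, then $L((zh)^2)=L(h\cdot z^2h)=0$. Hence $fu$
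is null for every monomial $u$ with $\deg(fu)\leq m$. Each monomial of $g$ factors as $uv$ with
$\deg(fu)\leq m$ and $\deg v\leq m+1$, and then $L(fu\cdot v)=0$.
\end{proof}

\subsection{Quadrature on the real line}
Polynomials $f,g\in\RR[t]$ are \textbf{orthogonal} with respect to a functional $\Lambda$ if
$\Lambda(fg)=0$. The following variant of Gaussian quadrature goes back to M.~Riesz \cite{Rie23}; see
also \cite[Chapter 1]{Akh65}.

\begin{lemma}\label{lem:quad}
Let $n\geq1$ and let $\Lambda$ be a linear functional on $\RR[t]_{2n-2}$ with $\Lambda(f^2)>0$ for all
nonzero $f\in\RR[t]_{n-1}$. Let $w$ be monic of degree $n$ and orthogonal to $\RR[t]_{n-2}$. Then a
measure supported on the real zeros of $w$ represents $\Lambda$ on $\RR[t]_{2n-2}$.
\end{lemma}

\begin{proof}
A nonreal or multiple zero would give $w=((t-a)^2+b^2)v$ with $a,b\in\RR$ and $\deg v=n-2$, whence
$0=\Lambda(wv)=\Lambda((t-a)^2v^2)+b^2\Lambda(v^2)>0$. So $w$ has distinct real zeros $t_1,\dots,t_n$. Let
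$e_1,\dots,e_n$ be the Lagrange basis of $\RR[t]_{n-1}$ for these points, and put
$\nu:=\sum_i\Lambda(e_i)\delta_{t_i}$. Then $\nu$ and $\Lambda$ agree on each $e_i$ and both vanish on
$w\,\RR[t]_{n-2}$, so they agree on $\RR[t]_{2n-2}$. In particular $\nu(\{t_i\})=\Lambda(e_i^2)>0$.
\end{proof}

This yields the standard existence criterion on the line (compare \cite{CF91}).

\begin{proposition}\label{prop:exist}
If $\Lambda$ is square positive on $\RR[t]_{2n+2}$, then a finitely atomic measure represents $\Lambda$ on
$\RR[t]_{2n+1}$.
\end{proposition}

\begin{proof}
Let $w\in\RR[t]_n$ be a monic null polynomial of least degree. If there is none, let $w$ be the
monic polynomial of degree $n+1$ orthogonal to $\RR[t]_n$. Then $\Lambda$ vanishes on the multiples of $w$
in $\RR[t]_{2n+1}$, by Lemma \ref{lem:null} in the first case and by definition in the second. Put
$r:=\deg w$. Lemma \ref{lem:quad} gives a measure on the zeros of $w$ which represents $\Lambda$ on
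$\RR[t]_{r-1}$ (for $r=0$ take the zero measure). It also vanishes on the multiples of $w$, and
division by $w$ finishes the proof.
\end{proof}

\subsection{Quadrature with one additional polynomial}
Reproducing all moments up to degree $2n$ requires $n+1$ atoms in general. On the following
hyperplanes of $\RR[t]_{2n}$, $n$ atoms are enough.

\begin{proposition}\label{prop:even}
Let $n\geq1$, let $g\in\RR[t]$ have degree $2n$, and let $\sigma$ be a finite measure on $\RR$ for which
$g$ is integrable. Then some measure $\nu$ supported on at most $n$ points satisfies
\begin{equation}\label{eq:exact}
\int f\,d\nu=\int f\,d\sigma\qquad\text{for all }f\in\RR[t]_{2n-2}+\RR g.
\end{equation}
If $\sigma(\{0\})=0$, then $\nu$ can be chosen with $\nu(\{0\})=0$.
\end{proposition}

\begin{proof}
We may assume that $g$ is monic and that the support of $\sigma$ has more than $n$ points, since
otherwise $\nu=\sigma$ works. Then $\Lambda(f):=\int f\,d\sigma$ is defined for $\deg f\leq\deg g$, and
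$\Lambda(f^2)>0$ for nonzero $f\in\RR[t]_n$. Let $P$ and $Q$ be the monic polynomials of degrees $n$ and
$n-1$ that are orthogonal to all polynomials of lower degree. Let $a$ be the coefficient of
$t^{2n-1}$ in $g-P^2$, and put
$$
b:=\frac{\Lambda(P^2)}{\Lambda(Q^2)}>0,\qquad G:=P^2+aPQ-bQ^2 .
$$
Then $g-G\in\RR[t]_{2n-2}$ and $\Lambda(G)=0$. Since $a^2+4b>0$, we have $G=(P+c_1Q)(P+c_2Q)$ with real
$c_1\neq c_2$. Apply Lemma \ref{lem:quad} with $w$ equal to either factor. The resulting measure
$\nu$ represents $\Lambda$ on $\RR[t]_{2n-2}$. As $G$ vanishes on its support, also
$\int G\,d\nu=0=\Lambda(G)$. This proves \eqref{eq:exact}.

For the last assertion, which is used only in Section \ref{sec:hyp}, choose a factor that does not
vanish at $0$. If both vanished there, then $P=tP_1$ and $Q=tQ_1$, and orthogonality would give
$0=\Lambda(PQ_1)=\Lambda(P_1Q)=\Lambda(Q^2)$.
\end{proof}

\subsection{An additional polynomial of odd degree}\label{sub:odd}

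\begin{proposition}\label{prop:odd}
The first assertion of Proposition \ref{prop:even} also holds if $g$ has degree $2n-1$ or $2n+1$.
\end{proposition}

\begin{proof}
Make the same reductions and define $\Lambda,P,Q$ as before; this uses only moments of degree at most
$2n-1$. Again it suffices to find a multiple $G$ of some $P-cQ$, $c\in\RR$, with
$g-G\in\RR[t]_{2n-2}$ and $\Lambda(G)=0$. If $\deg g=2n-1$, take $G=PQ$.

If $\deg g=2n+1$, let $S$ be the quotient of $g$ on division by $P$, and let $T$ be the quotient of
$QS$ on division by $P$. Then $T$ is monic of degree $n$, so for every $c$ the polynomial
$$
G_c:=(P-cQ)(S+cT+c^2Q)=PS+c\,(PT-QS)+c^2Q(P-T)-c^3Q^2
$$
differs from $g$ by an element of $\RR[t]_{2n-2}$. Since $\Lambda(Q^2)\neq0$, the function
$c\mapsto\Lambda(G_c)$ is a cubic polynomial. Take $G=G_c$ for one of its real zeros.
\end{proof}

\section{The TMP on the curves $y=q(x)$}\label{sec:graph}

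Throughout this section $q\in\RR[x]$ has degree $\ell\geq3$, and $K:=\{(x,y)\in\RR^2\colon y=q(x)\}$.
We state the results for even and odd degrees, compare them with \cite{Zal22}, and then prove them.

\begin{theorem}[Even case]\label{thm:even}
For a sequence $\beta=\beta^{(2k)}$ with $k\geq\ell$, these four conditions are equivalent:
\begin{enumerate}
\item\label{e1} There is a $K$--rm for $\beta$.
\item\label{e2} There is an $s$--atomic $K$--rm for $\beta$ with $\Rank M_k\leq s\leq k\ell$.
\item\label{e3} The relation $Y=q(X)$ holds in $M_k$, and $M_k$ has a psd, rg extension
$M_{k+\ell-2}$.
\item\label{e4} The relation $Y=q(X)$ holds in $M_k$, and $M_k$ has a psd extension $M_{k+\ell-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Odd case]\label{thm:odd}
For a sequence $\beta=\beta^{(2k-1)}$ with $k\geq\ell$, these four conditions are equivalent:
\begin{enumerate}
\item\label{o1} There is a $K$--rm for $\beta$.
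\item\label{o2} There is an $s$--atomic $K$--rm for $\beta$ with
$$
\Rank M_{k-1}\leq s\leq
\begin{cases}
k\ell-\lceil \ell/2\rceil,&\text{if }\ell\geq4,\\
3k-1,&\text{if }\ell=3.
\end{cases}
$$
\item\label{o3} Some extension $\beta^{(2k)}$ of $\beta$ satisfies \eqref{e3} of Theorem \ref{thm:even}.
\item\label{o4} Some extension $\beta^{(2k)}$ of $\beta$ satisfies \eqref{e4} of Theorem \ref{thm:even}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \textbf{Comparison in the even case:} Theorem \ref{thm:even} is \cite[Theorem 3.1]{Zal22},
with the same hypotheses and bounds. The two factors in \eqref{eq:intro} play the role of the two
singular Hankel completions used there.
\item \textbf{Comparison in the odd case:} In \cite[Theorem 3.2]{Zal22} the bound
$k\ell-\lceil\ell/2\rceil$ is stated for all $\ell\geq3$. The argument given there reproduces all
univariate moments up to degree $(2k-1)\ell$, which in general takes one atom more. Theorem
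\ref{thm:odd} shows that the stated bound is nevertheless true for $\ell\geq4$. For $\ell=3$ it
fails, by Example \ref{ex:cubic}.
\end{enumerate}
\end{remark}

\begin{remark}[Basic idea of the proof of Theorem \ref{thm:even}]
For $f\in\RR[x,y]$ write $f^*(t):=f(t,q(t))$. This substitution maps $\RR[x,y]_{2k}$ into
$\RR[t]_{2k\ell-2}+\RR q^{2k}$, so Proposition \ref{prop:even} bounds the number of atoms. The image of
$\RR[x,y]_{k+\ell-2}$ contains $\RR[t]_{k\ell+1}$, so Proposition \ref{prop:exist} turns an extension
into a measure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Put $n:=k\ell$, $m:=k+\ell-2$ and $p:=y-q(x)$. We identify measures on $\RR$ with measures on $K$
through $t\mapsto(t,q(t))$. A $K$--rm is then a measure $\sigma$ on $\RR$ with
$\beta_{i,j}=\int t^iq^j\,d\sigma$ for all $i+j\leq 2k$. Note that
\begin{equation}\label{eq:gap}
\deg(t^iq^j)=(i+j)+j(\ell-1)\leq d\ell-\ell+1\qquad\text{if }i+j\leq d\text{ and }j<d.
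\end{equation}

$\eqref{e1}\Rightarrow\eqref{e2}$. By \eqref{eq:gap}, every $t^iq^j$ with $i+j\leq2k$, other than
$q^{2k}$, lies in $\RR[t]_{2n-2}$. So Proposition \ref{prop:even} with $g=q^{2k}$ replaces any $K$--rm
by an $s$--atomic one with $s\leq n$. Then $M_k$ is a sum of $s$ matrices of rank one, so
$\Rank M_k\leq s$.

$\eqref{e2}\Rightarrow\eqref{e4}$. A finitely atomic $K$--rm has moments of all degrees, and these
give psd extensions of all orders. The relation holds because $p$ vanishes on $K$.

$\eqref{e4}\Rightarrow\eqref{e3}$. If $M_{m+1}$ is psd, then its submatrix $M_m$ is psd, and it is rg
by Lemma \ref{lem:null}.

$\eqref{e3}\Rightarrow\eqref{e1}$. Let $L\colon\RR[x,y]_{2m}\to\RR$ be the Riesz functional of the
extension.

\medskip
\noindent\textbf{Claim 1.} $L$ vanishes on the multiples of $p$ in $\RR[x,y]_{2m}$.

\smallskip
\noindent\textit{Proof of Claim 1.}
The relation in $M_k$ gives $L(p^2)=0$, so $p$ is a column relation of the psd matrix $M_m$. A
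monomial of degree at most $2m-\deg p$ factors as $uv$ with $\deg(pu)\leq m$ and $\deg v\leq m$.
Since $M_m$ is rg, $L(pu\cdot v)=0$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Claim 2.} Every $h\in\RR[t]_{n+1}$ equals $f^*$ for some $f\in\RR[x,y]_m$.

\smallskip
\noindent\textit{Proof of Claim 2.}
Take the monomials $x^iy^j$ with $i\leq\ell-1$ and $j\leq k-1$, together with $y^k$ and $xy^k$. They
lie in $\RR[x,y]_m$ because $\ell\geq3$. Their images have degrees $0,1,\dots,n+1$, so they span
$\RR[t]_{n+1}$. \hfill$\blacksquare$

\medskip
If $f^*=0$, then $p$ divides $f$. By Claim 1, $\Lambda(f^*):=L(f)$ is therefore a well-defined linear
functional on $\{f^*\colon f\in\RR[x,y]_{2m}\}$. By Claim 2 this space contains all products of two
elements of $\RR[t]_{n+1}$, hence all of $\RR[t]_{2n+2}$, and $\Lambda(h^2)=L(f^2)\geq0$ for $h$ and $f$ as in
that claim. Proposition \ref{prop:exist} gives a measure $\sigma$ representing $\Lambda$ on
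$\RR[t]_{2n+1}$. For $i+j\leq2k$ we get $\beta_{i,j}=\Lambda(t^iq^j)=\int t^iq^j\,d\sigma$, so $\sigma$ is a
$K$--rm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
A finitely atomic $K$--rm for $\beta$ also represents an extension $\beta^{(2k)}$, so Theorem
\ref{thm:even} gives $\eqref{o2}\Rightarrow\eqref{o4}\Rightarrow\eqref{o3}\Rightarrow\eqref{o1}$.

For $\eqref{o1}\Rightarrow\eqref{o2}$, let $n$ be the upper bound in \eqref{o2} and let $g:=q^{2k-1}$.
The degree $N=(2k-1)\ell$ of $g$ equals $2n-1$ for $\ell=3$, $2n$ for even $\ell$, and $2n+1$ for odd
$\ell\geq5$. In each case $N-\ell+1\leq2n-2$. By \eqref{eq:gap}, every $t^iq^j$ with $i+j\leq2k-1$
therefore lies in $\RR[t]_{2n-2}+\RR g$. Proposition \ref{prop:even} or \ref{prop:odd} gives an
$s$--atomic $K$--rm with $s\leq n$, and $\Rank M_{k-1}\leq s$ as before.
\end{proof}

The next example shows that the bound $3k-1$ cannot be lowered, for any cubic $q$.

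\begin{example}\label{ex:cubic}
Let $\ell=3$ and $N:=6k-3$, and consider the sequences of degree $2k-1$ whose $K$--rms are
$$
\sigma_0:=\sum_{r\text{ even}}\binom Nr\delta_r
\qquad\text{and}\qquad
\sigma_1:=\sum_{r\text{ odd}}\binom Nr\delta_r .
$$
Integration against $\sigma_1-\sigma_0$ is the $N$-th finite difference. It vanishes on
$\RR[t]_{N-1}$ but not on $q^{2k-1}$, so the two sequences differ exactly in the entry
$\beta_{0,2k-1}$. Suppose that they had $K$--rms $\nu_0$ and $\nu_1$, each supported on at most $3k-2$
points. The polynomials $t^iq^j$ with $i+j\leq2k-1$ and $j\leq2k-2$ take all the degrees
$0,\dots,6k-5$, so $\nu_1-\nu_0$ annihilates $\RR[t]_{6k-5}$. It is supported on at most $6k-4$
points, so interpolation gives $\nu_0=\nu_1$, a contradiction. Hence one of the two sequences
requires $3k-1$ atoms.
\end{example}

\section{The TMP on the curves $yx^\ell=1$}\label{sec:hyp}

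Now let $\ell\geq2$ and $K:=\{(x,y)\in\RR^2\colon yx^\ell=1\}$. The proofs follow those of Section
\ref{sec:graph}. The only new points are to clear denominators by an even power of $t$ and to
keep the atoms away from $t=0$.

\begin{theorem}[Even case]\label{thm:hyp-even}
For a sequence $\beta=\beta^{(2k)}$ with $k\geq\ell+1$, these four conditions are equivalent:
\begin{enumerate}
\item\label{h1} There is a $K$--rm for $\beta$.
\item\label{h2} There is an $s$--atomic $K$--rm for $\beta$ with $\Rank M_k\leq s\leq k(\ell+1)$.
\item\label{h3} The relation $YX^\ell=1$ holds in $M_k$, and $M_k$ has a psd, rg extension
$M_{k+\ell}$.
\item\label{h4} The relation $YX^\ell=1$ holds in $M_k$, and $M_k$ has a psd extension
$M_{k+\ell+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Odd case]\label{thm:hyp-odd}
For a sequence $\beta=\beta^{(2k-1)}$ with $k\geq\ell+1$, these four conditions are equivalent:
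\begin{enumerate}
\item\label{g1} There is a $K$--rm for $\beta$.
\item\label{g2} There is an $s$--atomic $K$--rm for $\beta$ with
$\Rank M_{k-1}\leq s\leq k(\ell+1)-\lceil\ell/2\rceil$.
\item\label{g3} Some extension $\beta^{(2k)}$ of $\beta$ satisfies \eqref{h3} of Theorem
\ref{thm:hyp-even}.
\item\label{g4} Some extension $\beta^{(2k)}$ of $\beta$ satisfies \eqref{h4} of Theorem
\ref{thm:hyp-even}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \textbf{Comparison in the even case:} Theorem \ref{thm:hyp-even} is
\cite[Theorem 4.1]{Zal22}, where the column relation is misprinted as $Y=X^\ell$.
\item \textbf{Comparison in the odd case:} The upper bound in \cite[Theorem 4.2]{Zal22} is
$k(\ell+1)-\lfloor\ell/2\rfloor+1$. Ours is smaller by one for even $\ell$ and by two for odd $\ell$.
The lower bound is stated with $M_{k-1}$ because $\beta^{(2k-1)}$ does not determine $M_k$.
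\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hyp-even}]
Put $n:=k(\ell+1)$, $m:=k+\ell$, $p:=yx^\ell-1$ and $f^*(t):=f(t^{-1},t^\ell)$. Identify $\RR\setminus\{0\}$
with $K$ through $t\mapsto(t^{-1},t^\ell)$. Then $\mu$ is a $K$--rm if and only if the measure
$\sigma:=t^{-2k}\mu$ on $\RR\setminus\{0\}$ satisfies
\begin{equation}\label{eq:weighted}
\beta_{i,j}=\int t^{2k-i+j\ell}\,d\sigma\qquad\text{for all entries }\beta_{i,j}\text{ of }\beta.
\end{equation}
The exponent is $2n$ for $(i,j)=(0,2k)$, and otherwise lies between $0$ and $2n-\ell\leq2n-2$. So
Proposition \ref{prop:even} with $g=t^{2n}$, including its last assertion, gives
$\eqref{h1}\Rightarrow\eqref{h2}$. The rank inequality and the implications
$\eqref{h2}\Rightarrow\eqref{h4}\Rightarrow\eqref{h3}$ are proved as in Theorem \ref{thm:even}.

Assume \eqref{h3} and let $L$ be the Riesz functional of $M_m$. Claim 1 holds with the same proof.
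Since $\RR[x,y]/(p)=\RR[x,x^{-1}]$, the kernel of $f\mapsto f^*$ is generated by $p$. Hence
$\Lambda(f^*):=L(f)$ is well defined for $f\in\RR[x,y]_{2m}$.

Every $t^e$ with $-k-1\leq e\leq k\ell+1$ is the image of a monomial of degree at most $m$. For
$e\leq0$ take $x^{-e}$. For $e>0$ take $x^iy^j$ with $j=\lceil e/\ell\rceil\leq k+1$ and
$i=j\ell-e\leq\ell-1$. These powers span $t^{-k-1}\RR[t]_{n+2}$, so $h\mapsto\Lambda(t^{-2k-2}h)$ is defined
and square positive on $\RR[t]_{2n+4}$. By Proposition \ref{prop:exist}, a finitely atomic measure
$\tau$ represents it on $\RR[t]_{2n+3}$. The measure $\sigma:=t^2\tau$ has no atom at $0$ and satisfies
\eqref{eq:weighted}, which proves \eqref{h1}.
\end{proof}

The last proof is the only one that quotes a result on moments, namely Richter's theorem
\cite{Ric57} (see also \cite[Theorem 1.24]{Sch17}): if finitely many real functions are integrable
for a measure on $K$, then some finitely atomic measure on $K$ gives them the same integrals.

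\begin{proof}[Proof of Theorem \ref{thm:hyp-odd}]
As in Theorem \ref{thm:odd}, only the upper bound in $\eqref{g1}\Rightarrow\eqref{g2}$ needs an
argument. By Richter's theorem, $\beta$ has a finitely atomic $K$--rm $\mu$. Then
$\sigma:=t^{-2k}\mu$ is a finite measure satisfying \eqref{eq:weighted}. Put
$$
n:=k(\ell+1)-\lceil\ell/2\rceil,\qquad N:=2k+(2k-1)\ell .
$$
Thus $N=2n$ for even $\ell$ and $N=2n+1$ for odd $\ell$, and in both cases $N-\ell\leq2n-2$. The
exponent in \eqref{eq:weighted} is $N$ for $(i,j)=(0,2k-1)$, and otherwise lies between $1$ and
$N-\ell$. Proposition \ref{prop:even} or \ref{prop:odd} with $g=t^N$ gives a measure on at most $n$
points of $\RR$ that satisfies \eqref{eq:weighted}. All the exponents are positive, so an atom at
$0$ may be discarded.
\end{proof}

\end{document}
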